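\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\define}[1]{{\bf \boldmath{#1}}}
\newcommand{\maps}{\colon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RW}{\mathcal{A}_{\mathrm{RW}}}
\newcommand{\cbar}{\overline{c}}
\newcommand{\dbar}{\overline{d}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}

\begin{document}

\title{Evolution algebras of graphs and their random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph gives rise to two nonassociative algebras, one built from its
adjacency matrix and one from the transition matrix of its random walk.
Cadavid, Rodi\~no Montoya and Rodr\'iguez conjectured that for a finite
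connected graph these `evolution algebras' are isomorphic precisely when the
graph is regular or biregular, and proved this when the adjacency matrix is
invertible. We prove the conjecture, and show that it also holds for infinite
locally finite graphs. The method is to coarse-grain the graph by merging
`twin' vertices, an operation that every isomorphism must respect. We then
extend the result to finite weighted graphs, and thus to reversible Markov
chains, provided that twins have equal degrees. Without this hypothesis the
statement fails, and we give an exact criterion that replaces it. Finally we
turn to homomorphisms between the two algebras of a finite graph. Over the
reals each one is zero or invertible. Over the complex numbers this is true
exactly when the adjacency matrix is invertible.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

An `evolution algebra' is an algebra, usually nonassociative, with a basis in
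which any two distinct vectors have product zero. Such a basis is called
`natural'. To specify the multiplication we need only give the square of each
basis vector, and a graph provides one way to do this. Consider this graph $G$:
\[
\begin{tikzpicture}[thick,every node/.style={circle,draw,inner sep=3pt}]
\node (1) at (0,0) {$1$};
\node (2) at (1.8,0.8) {$2$};
\node (3) at (1.8,-0.8) {$3$};
\node (4) at (3.6,0) {$4$};
\node (5) at (5.6,0) {$5$};
\draw (1)--(2) (1)--(3) (2)--(4) (3)--(4) (4)--(5);
\end{tikzpicture}
\]
Take a basis vector $e_i$ for each vertex, and let its square be the sum of
its neighbors:
\[
e_1^2 = e_2+e_3, \qquad e_2^2 = e_3^2 = e_1+e_4, \qquad
e_4^2 = e_2+e_3+e_5, \qquad e_5^2 = e_4 .
\]
This defines an evolution algebra $\A(G)$. We could instead use the
\emph{average} of the neighbors:
\[
e_1^2 = \tfrac12(e_2+e_3), \qquad e_2^2 = e_3^2 = \tfrac12(e_1+e_4), \qquad
e_4^2 = \tfrac13(e_2+e_3+e_5), \qquad e_5^2 = e_4 .
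\]
Now $e_i^2$ is the probability distribution of a random walker one step after
leaving $i$. We call this second algebra $\RW(G)$.

When are these two algebras isomorphic? If $G$ is regular, rescaling the basis
turns one into the other. Rescaling also works if $G$ is `biregular', meaning
that it is bipartite and vertices on the same side have the same degree.
Cadavid, Rodi\~no Montoya and Rodr\'iguez \cite{CRR2} conjectured that there
are no other examples among finite connected graphs. They proved this for
`nonsingular' graphs, those with invertible adjacency matrix. The general case
is listed as open in the October 2026 survey of Kaygorodov, Mart\'in
Gonz\'alez and Viruel \cite[Question 26]{KMV}.

The graph above shows what goes wrong in the singular case. For a nonsingular
graph the natural basis is unique up to order and scale \cite{EL}, so an
isomorphism can only permute and rescale the $e_i$. In our example, however,
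\[   (e_2+e_3)(e_2-e_3) = 0 , \]
and replacing $e_2,e_3$ by their sum and difference gives another natural
basis. This happens because $2$ and $3$ are `twins': a random walker has the
same distribution after leaving either one. Merging twins is a classical way
to coarse-grain a Markov chain \cite{KS}. We show that isomorphisms are
compatible with this coarse-graining. As a result, the isomorphism problem
reduces to a system of equations on the coarse-grained graph. From these
equations we obtain the conjecture, in Thm.\ \ref{thm:graphs}. The proof
applies to infinite locally finite graphs as well.

It is natural to go further and put weights on the edges, since every finite
irreducible reversible Markov chain is the random walk on a weighted graph.
Here a new difficulty appears. An isomorphism determines a permutation of the
vertices, but this permutation need not preserve the weights: it may rescale
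them. In Thm.\ \ref{thm:networks} we use a convexity argument to show that
regularity or biregularity is still forced, as long as twins have equal
degrees.

We proceed as follows. Section \ref{sec:networks} introduces weighted graphs
and their evolution algebras. Section \ref{sec:coarse} describes
coarse-graining and derives a general criterion for isomorphism. Section
\ref{sec:iso} proves the two theorems just mentioned, and gives examples showing
that the hypothesis on twins is needed. Section \ref{sec:hom} treats
homomorphisms.

Several earlier works bear on ours. Evolution algebras were introduced by Tian
and Vojt\v{e}chovsk\'y \cite{TV}, and the problem of comparing $\A(G)$ with
$\RW(G)$ goes back to Tian's book \cite{Tian}. Cadavid, Rodi\~no Montoya and
Rodr\'iguez \cite{CRR1,CRR2} constructed the isomorphisms for regular and
biregular graphs and analyzed several families of examples. For nonsingular
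graphs that are neither regular nor biregular, they also showed that the only
homomorphism between the two real algebras is zero. They used twins in their
study of derivations \cite{CRR3}. Decomposing an evolution algebra according to
which basis vectors have proportional squares is an idea of Boudi, Cabrera
Casado and Siles Molina \cite{BCS}. The first half of Lemma \ref{lem:respect}
is an instance of their decomposition, though we include a proof. Lastly, the
comparison of means in Lemma \ref{lem:scaling} is modeled on the variational
approach to matrix scaling \cite{MO}.

\subsection*{Notation and Terminology}

Algebras are over a field $\K$, which is either $\R$ or $\CC$. They need not be
associative or unital, and a homomorphism is a linear map preserving products.
A `graph' is simple, connected and locally finite, with at least two vertices.
Lowercase letters $i,j,k$ denote vertices, while $C$ and $D$ denote classes of
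twins.

\section{Evolution algebras of networks}
\label{sec:networks}

It is convenient to allow weights from the start, so that graphs and
reversible Markov chains can be treated together.

\begin{defn}
A \define{network} $G=(V,c)$ is a set $V$ of at least two \define{vertices}
together with real numbers $c_{ij}=c_{ji}\ge 0$ for $i,j\in V$. We say $i$ and
$j$ are \define{adjacent} if $c_{ij}>0$. We require that each vertex be
adjacent to only finitely many vertices, and that any two vertices be joined by
a walk.
\end{defn}

A graph is the same as a network with all $c_{ij}\in\{0,1\}$ and all
$c_{ii}=0$. In any network, the \define{degree} of a vertex and the
\define{transition probabilities} of the random walk are
\[   d_i=\sum_{j\in V}c_{ij}>0, \qquad P_{ij}=\frac{c_{ij}}{d_i}. \]

\begin{defn}
A network is \define{regular} if all its vertices have the same degree. It is
\define{biregular} if it is bipartite and the degree is constant on each side.
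\end{defn}

We recognize these networks using the following observation.

\begin{lem}
\label{lem:even}
Suppose a function $h$ on the vertices of a network satisfies $h_i=h_k$
whenever $i$ and $k$ are adjacent to a common vertex. If the network is
bipartite, $h$ is constant on each side. Otherwise $h$ is constant.
\end{lem}

\begin{proof}
The function $h$ takes the same value at the two ends of any walk of even
length. In the bipartite case, such a walk joins any two vertices on the same
side. Otherwise there is a closed walk of odd length, so by connectedness such
a walk joins any two vertices.
\end{proof}

The two algebras we wish to compare belong to a single family.

\begin{defn}
Let $G=(V,c)$ be a network and $w\maps V\to(0,\infty)$ a function. The
\define{evolution algebra} $\A_w$ is the vector space over $\K$ with basis
$(e_i)_{i\in V}$, equipped with the bilinear product such that
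\[   e_i^2=w_i\sum_{j\in V}c_{ij}e_j, \qquad e_ie_j=0 \quad (i\ne j). \]
We write $\A(G)$ for this algebra when $w_i=1$, and $\RW(G)$ when $w_i=1/d_i$.
\end{defn}

An element of $\A_w$ is a finite sum $x=\sum_i x_ie_i$. Its \define{support} is
the set of $i$ with $x_i\ne0$.

\section{Coarse-graining twins}
\label{sec:coarse}

An isomorphism need not send each basis vector to a multiple of a basis vector.
We shall see that it can only mix vertices that are equivalent in the
following sense.

\begin{defn}
Vertices $i$ and $j$ of a network are \define{twins} if $P_{ik}=P_{jk}$ for all
$k$. An equivalence class of this relation is a \define{twin class}, and
$\overline{V}$ is the set of twin classes.
\end{defn}

Since each row of $P$ sums to $1$, two vertices $i,j$ are twins exactly when
$e_i^2$ and $e_j^2$ are proportional in $\A_w$. Twin classes are finite, because
all the members of a class are adjacent to a common vertex. In a graph, twins
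are simply vertices with the same neighbors.

To coarse-grain a network we merge each twin class to a point, adding up the
weights. We also record how the degree of a class is shared among its members.
Thus, for $C,D\in\overline{V}$ and $i\in C$, we set
\[
\cbar_{CD}=\sum_{k\in C,\; l\in D}c_{kl}, \qquad
\dbar_C=\sum_{k\in C}d_k, \qquad
\nu_i=\frac{d_i}{\dbar_C}.
\]
Let $E_C$ be the span of the $e_i$ with $i\in C$, so that $\A_w$ is the direct
sum of the spaces $E_C$. We need two vectors and one number for each class:
\[
s_C=\sum_{i\in C}\nu_ie_i, \qquad
t_C=\sum_{D\in\overline{V}}\cbar_{CD}\,s_D, \qquad
m_C^w=\sum_{i\in C}w_i\nu_i^3 .
\]

For instance, the graph in Section \ref{sec:intro} has twin classes $\{1\}$,
$\{2,3\}$, $\{4\}$ and $\{5\}$. Its coarse-grained weights are
\[
\cbar=\left[\begin{array}{cccc}
0&2&0&0\\ 2&0&2&0\\ 0&2&0&1\\ 0&0&1&0
\end{array}\right],
\]
and the vectors $s_C$ are $e_1$, $\frac12(e_2+e_3)$, $e_4$ and $e_5$. Every
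product in either of the two algebras is a linear combination of these four
vectors. This is a general fact:

\begin{lem}
\label{lem:product}
The product in $\A_w$ is given by
\[
xy=\sum_{C\in\overline{V}}\beta^w_C(x,y)\,t_C
\qquad\textrm{where}\qquad
\beta^w_C(x,y)=\sum_{i\in C}w_i\nu_i\,x_iy_i .
\]
In particular, every product lies in the span of the vectors $s_D$, and
$s_C^2=m^w_C\,t_C$.
\end{lem}

\begin{proof}
The ratio $c_{ij}/(d_id_j)=P_{ij}/d_j$ does not change if we replace $i$ by a
twin. By symmetry the same holds for $j$. So there are numbers $\gamma_{CD}$
with $c_{ij}=\gamma_{CD}\,d_id_j$ for all $i\in C$ and $j\in D$. Summing over
$i$ and $j$ gives $\cbar_{CD}=\gamma_{CD}\,\dbar_C\,\dbar_D$, and thus
\begin{equation}
\label{eq:factor}
c_{ij}=\cbar_{CD}\,\nu_i\nu_j \qquad (i\in C,\ j\in D).
\end{equation}
It follows that $e_i^2=w_i\nu_i\,t_C$ for $i\in C$. Substituting this into
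$xy=\sum_ix_iy_ie_i^2$ gives the stated formula. The last claim holds because
$s_C\in E_C$ and $\beta_C^w(s_C,s_C)=m_C^w$.
\end{proof}

Thus the vectors $s_C$ form a natural basis of a subalgebra, which we regard as
the coarse-grained version of $\A_w$. The next lemma says that isomorphisms
preserve this subalgebra, its natural basis up to order and scale, and the
sizes of the twin classes.

\begin{lem}
\label{lem:respect}
Let $f\maps\A_w\to\A_{w'}$ be an isomorphism. Then there are a permutation
$\pi$ of $\overline{V}$ and nonzero scalars $\alpha_C\in\K$ such that
\[   f(E_C)=E_{\pi C}, \qquad f(s_C)=\alpha_C\,s_{\pi C} \]
for every twin class $C$. In particular $|\pi C|=|C|$.
\end{lem}

\begin{proof}
In either algebra, the image of the linear map $y\mapsto xy$ is spanned by the
nonzero vectors $e_i^2$ with $i$ in the support of $x$. This map therefore has
rank at most one if and only if $x$ lies in some $E_C$. An isomorphism
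preserves this rank, so $f$ maps the union of the spaces $E_C$ onto itself.

Let $x$ and $y$ be nonzero elements of $E_C$, with $f(x)\in E_D$ and
$f(y)\in E_{D'}$. If $D\ne D'$, the support of $f(x+y)$ meets two twin classes,
which is impossible since $x+y\in E_C$. Hence $f(E_C)\subseteq E_{\pi C}$ for a
unique class $\pi C$. Applying the same argument to $f^{-1}$, we see that $\pi$
is a permutation and $f(E_C)=E_{\pi C}$. Comparing dimensions gives
$|\pi C|=|C|$.

Now fix $C$ and choose a class $D$ with $\cbar_{DC}>0$. By Lemma
\ref{lem:product} we have $f(t_D)=f(s_D)^2/m^w_D$, and this lies in the span of
the vectors $s_{D'}$ with $D'\in\overline{V}$. Its component in $E_{\pi C}$ is
therefore a multiple of $s_{\pi C}$. By the previous paragraph, this component
equals $\cbar_{DC}f(s_C)$. Thus $f(s_C)=\alpha_Cs_{\pi C}$ for some scalar
$\alpha_C$, which is nonzero because $f$ is injective.
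\end{proof}

We can now express the existence of an isomorphism entirely in terms of
coarse-grained data.

\begin{thm}
\label{thm:criterion}
Let $G$ be a network and let $w,w'\maps V\to(0,\infty)$. Then
$\A_w\cong\A_{w'}$ if and only if there are a permutation $\pi$ of
$\overline{V}$ and real numbers $\alpha_C>0$ such that $|\pi C|=|C|$ and
\begin{equation}
\label{eq:criterion}
\alpha_C^2\; m^{w'}_{\pi C}\;\cbar_{\pi C,\pi D}
= m^w_C\;\cbar_{CD}\;\alpha_D
\end{equation}
for all $C,D\in\overline{V}$.
\end{thm}

\begin{proof}
Given an isomorphism $f$, take $\pi$ and $\alpha$ as in Lemma
\ref{lem:respect}. Applying $f$ to $s_C^2=m_C^wt_C$ and comparing coefficients
of $s_{\pi D}$ gives Eq.\ \eqref{eq:criterion}. Apart from $\alpha_C$ and
$\alpha_D$, every number in this equation is real and nonnegative. So it
remains true if we replace each $\alpha_C$ by $|\alpha_C|>0$.

Conversely, suppose $\pi$ and $\alpha$ are given, and put
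$\lambda_C=\alpha_C^2\,m^{w'}_{\pi C}/m^w_C$. The form $\beta_C^w$ is positive
definite on the real span of the $e_i$ with $i\in C$, and similarly for
$\beta^{w'}_{\pi C}$. These two Euclidean spaces have the same dimension, so
there is a linear isometry between them taking the unit vector
$s_C/(m^w_C)^{1/2}$ to the unit vector $s_{\pi C}/(m^{w'}_{\pi C})^{1/2}$.
Multiply this isometry by $\lambda_C^{1/2}$ and extend scalars to $\K$. We
obtain a linear isomorphism $f_C\maps E_C\to E_{\pi C}$ with
\[
f_C(s_C)=\alpha_Cs_{\pi C}, \qquad
\beta^{w'}_{\pi C}(f_Cx,f_Cy)=\lambda_C\,\beta^w_C(x,y).
\]
Let $f$ be the direct sum of the maps $f_C$. Then Eq.\ \eqref{eq:criterion}
says that $f(t_C)=\lambda_Ct_{\pi C}$. By Lemma \ref{lem:product},
\[
f(xy)=\sum_C\beta^w_C(x,y)\,\lambda_C\,t_{\pi C}
=\sum_C\beta^{w'}_{\pi C}(f(x),f(y))\,t_{\pi C}=f(x)f(y).
\]
So $f$ is an isomorphism of algebras.
\end{proof}

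\section{Isomorphisms between the two algebras}
\label{sec:iso}

We now take $w=1$ and $w'=1/d$, and write $m_C$ and $m'_C$ for the
corresponding numbers:
\begin{equation}
\label{eq:m}
m_C=\sum_{i\in C}\nu_i^3, \qquad
m'_C=\frac{1}{\dbar_C}\sum_{i\in C}\nu_i^2 .
\end{equation}
These simplify when twins have equal degrees. That is always so in a graph. It
is also so in any network whose transition matrix has distinct rows, whether or
not that matrix is invertible. In such cases, if there is any isomorphism at
all, there is one that merely permutes and rescales the basis.

\begin{lem}
\label{lem:monomial}
Let $G$ be a network in which twins have equal degrees. Then
$\A(G)\cong\RW(G)$ if and only if there are a permutation $\sigma$ of $V$ and
real numbers $\alpha_i>0$ such that
\begin{equation}
\label{eq:monomial}
\alpha_i^2\,c_{\sigma i,\sigma j}=d_{\sigma i}\,c_{ij}\,\alpha_j
\end{equation}
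for all $i,j\in V$.
\end{lem}

\begin{proof}
Eq.\ \eqref{eq:monomial} says exactly that $e_i\mapsto\alpha_ie_{\sigma i}$
defines an isomorphism from $\A(G)$ to $\RW(G)$. This proves one direction.

For the other, take $\pi$ and $\alpha_C$ from Thm.\ \ref{thm:criterion}. Since
$\pi$ preserves the sizes of twin classes, we can choose a permutation $\sigma$
of $V$ that maps each class $C$ onto $\pi C$. Put $\alpha_i=\alpha_C$ for
$i\in C$. By hypothesis $\nu_i=1/|C|$ for $i\in C$. So Eqs.\ \eqref{eq:factor}
and \eqref{eq:m} give
\[
m_C=\frac1{|C|^2}, \qquad
m'_{\pi C}=\frac1{|C|^2\,d_{\sigma i}}, \qquad
\cbar_{CD}=|C||D|\,c_{ij}, \qquad
\cbar_{\pi C,\pi D}=|C||D|\,c_{\sigma i,\sigma j}
\]
for $i\in C$ and $j\in D$. Substituting these into Eq.\ \eqref{eq:criterion}
yields Eq.\ \eqref{eq:monomial}.
\end{proof}

The easy half of the conjecture is known \cite{CRR2}, and the usual rescaling
works for any network:

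\begin{lem}
\label{lem:easy}
If a network $G$ is regular or biregular, then $\A(G)\cong\RW(G)$.
\end{lem}

\begin{proof}
All vertices $j$ adjacent to a given vertex $i$ have the same degree, so we may
define $\alpha_i=(d_i^2d_j)^{1/3}$. For adjacent $i$ and $j$ we then have
$\alpha_i^2/d_i=(d_id_j^2)^{1/3}=\alpha_j$. Thus $e_i\mapsto\alpha_ie_i$ is an
isomorphism.
\end{proof}

Here is our first main result. For finite graphs it is the conjecture of
Cadavid, Rodi\~no Montoya and Rodr\'iguez.

\begin{thm}
\label{thm:graphs}
Let $G$ be a graph, finite or infinite. Then $\A(G)\cong\RW(G)$ if and only if
$G$ is regular or biregular.
\end{thm}

\begin{proof}
One direction is Lemma \ref{lem:easy}. For the other, suppose the algebras are
isomorphic. Twins in a graph have equal degrees, so we may take $\sigma$ and
$\alpha$ as in Lemma \ref{lem:monomial}. By Eq.\ \eqref{eq:monomial},
$c_{\sigma i,\sigma j}$ is nonzero exactly when $c_{ij}$ is. All weights are
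$0$ or $1$, so $\sigma$ is an automorphism of $G$, and $d_{\sigma i}=d_i$. The
equation thus becomes
\[   \alpha_i^2=d_i\,\alpha_j \qquad \textrm{for all adjacent } i,j. \]
Let $i$ and $k$ both be adjacent to $j$. Using this equation at $j$, we get
$\alpha_i=\alpha_j^2/d_j=\alpha_k$. Using it at $i$ and at $k$, we then get
\[   d_i=\frac{\alpha_i^2}{\alpha_j}=\frac{\alpha_k^2}{\alpha_j}=d_k . \]
By Lemma \ref{lem:even}, $G$ is regular or biregular.
\end{proof}

For a weighted network this argument breaks down, since a permutation that
preserves adjacency need not preserve weights. We shall find instead that the
operation $c_{ij}\mapsto c_{ij}/(d_id_j)^{1/3}$ reproduces the network up to
relabeling and an overall factor. This operation tends to even out the degrees.
The next lemma shows that it can reproduce a finite network only if no evening
out remains to be done.

\begin{lem}
\label{lem:scaling}
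Let $G$ be a finite network. Suppose there are a permutation $\sigma$ of $V$
and a number $\lambda>0$ such that
\begin{equation}
\label{eq:scaling}
c_{ij}=\lambda\,\frac{c_{\sigma i,\sigma j}}{(d_{\sigma i}\,d_{\sigma j})^{1/3}}
\end{equation}
for all $i,j\in V$. Then $G$ is regular or biregular.
\end{lem}

\begin{proof}
If $G$ is bipartite, let $S$ and $T$ be its two sides. Otherwise let $S=T=V$.
Eq.\ \eqref{eq:scaling} shows that $\sigma$ preserves adjacency, so it either
preserves $S$ and $T$ or interchanges them. For nonempty $U\subseteq V$, write
$a(U)$ and $g(U)$ for the arithmetic and geometric means of the degrees of the
vertices in $U$. We first compute $\lambda$ in terms of geometric means, and
then bound it below in terms of arithmetic means.

Choose $N\ge1$ with $\sigma^N=1$, and set
\[   h_i=\prod_{r=1}^N d_{\sigma^r i}. \]
Applying Eq.\ \eqref{eq:scaling} a total of $N$ times gives
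$c_{ij}=\lambda^Nc_{ij}\,(h_ih_j)^{-1/3}$. Hence $h_ih_j=\lambda^{3N}$ whenever
$i$ and $j$ are adjacent. By Lemma \ref{lem:even}, $h$ has a constant value
$h_S$ on $S$ and a constant value $h_T$ on $T$, and $h_Sh_T=\lambda^{3N}$.
Since $h_S$ and $h_T$ are also the geometric means of $h$ on $S$ and $T$, we
have
\[
\lambda^{3N}=h_Sh_T=\prod_{r=1}^N g(\sigma^rS)\,g(\sigma^rT)
=\big(g(S)\,g(T)\big)^N .
\]
Therefore
\begin{equation}
\label{eq:geometric}
\lambda^3=g(S)\,g(T).
\end{equation}

Next, let
\[   W=\sum_{i\in S,\;j\in T}c_{ij}=\sum_{i\in S}d_i=\sum_{j\in T}d_j . \]
Sum Eq.\ \eqref{eq:scaling} over $i\in S$ and $j\in T$. The map
$\sigma\times\sigma$ takes $S\times T$ onto either $S\times T$ or $T\times S$,
and $c$ is symmetric. So, using the Cauchy--Schwarz inequality with weights
$c_{ij}$, we find
\[
W=\lambda\sum_{i\in S,\;j\in T}c_{ij}\,d_i^{-1/3}d_j^{-1/3}
\;\le\;\lambda\Big(\sum_{i\in S}d_i^{1/3}\Big)^{1/2}
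\Big(\sum_{j\in T}d_j^{1/3}\Big)^{1/2}.
\]
Concavity of the cube root gives
\[   \sum_{i\in S}d_i^{1/3}\le|S|\,a(S)^{1/3}=W\,a(S)^{-2/3}, \]
and similarly for $T$. It follows that $W\le\lambda W\,(a(S)\,a(T))^{-1/3}$.
Combining this with Eq.\ \eqref{eq:geometric}, we obtain
\[   a(S)\,a(T)\le\lambda^3=g(S)\,g(T). \]
But $a(U)\ge g(U)>0$, with equality only if the degree is constant on $U$. So
the degree is constant on $S$ and on $T$.
\end{proof}

This leads to our second main result.

\begin{thm}
\label{thm:networks}
Let $G$ be a finite network in which twins have equal degrees. Then
$\A(G)\cong\RW(G)$ if and only if $G$ is regular or biregular.
\end{thm}

\begin{proof}
Again one direction is Lemma \ref{lem:easy}. Suppose the algebras are
isomorphic, and take $\sigma$ and $\alpha$ as in Lemma \ref{lem:monomial}. For
adjacent $i$ and $j$, divide Eq.\ \eqref{eq:monomial} by the same equation with
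$i$ and $j$ interchanged. Since $c$ is symmetric, this gives
\[   \frac{\alpha_i^3}{d_{\sigma i}}=\frac{\alpha_j^3}{d_{\sigma j}} . \]
By connectedness there is a number $\lambda>0$ with
$\alpha_i=\lambda\,d_{\sigma i}^{1/3}$ for all $i$. Substituting this into Eq.\
\eqref{eq:monomial} gives Eq.\ \eqref{eq:scaling}, so Lemma \ref{lem:scaling}
applies.
\end{proof}

The hypothesis on twins cannot be dropped. For any network, put
\[
\rho_C=\frac{m_C}{m'_C}=\frac{\sum_{i\in C}d_i^3}{\sum_{i\in C}d_i^2}.
\]
When $\pi$ is the identity, Eq.\ \eqref{eq:criterion} says that
\begin{equation}
\label{eq:rho}
\alpha_C^2=\rho_C\,\alpha_D \qquad\textrm{whenever } \cbar_{CD}>0 .
\end{equation}
Now consider this network:
\[
\begin{tikzpicture}[thick]
\node[circle,draw,inner sep=3pt] (1) at (0,0) {};
\node[circle,draw,inner sep=3pt] (2) at (2,0) {};
\node[circle,draw,inner sep=3pt] (3) at (4,0) {};
\draw (1) -- node[above] {$1$} (2);
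\draw (2) -- node[above] {$2$} (3);
\end{tikzpicture}
\]
Its two ends form a twin class $C$, and its middle vertex forms a twin class
$D$. The numbers $\alpha_C=(\rho_C^2\rho_D)^{1/3}$ and
$\alpha_D=(\rho_D^2\rho_C)^{1/3}$ solve Eq.\ \eqref{eq:rho}, so the two
algebras are isomorphic. Yet the ends have degrees $1$ and $2$, so the network
is neither regular nor biregular.

One might hope to repair Thm.\ \ref{thm:networks} for general networks by using
$\rho$ in place of the degree. This fails too, because the permutation in Thm.\
\ref{thm:criterion} can be essential. Take four vertices, divided into pairs
$C$ and $D$, and define their weights by Eq.\ \eqref{eq:factor} with
\[
\cbar=\left[\begin{array}{cc}624&105\\105&520\end{array}\right], \qquad
\nu|_C=\big(\tfrac12,\tfrac12\big), \qquad
\nu|_D=\big(\tfrac13,\tfrac23\big).
\]
The rows of $\cbar$ are not proportional, so the twin classes are exactly $C$
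and $D$. We have $\dbar_C=729$ and $\dbar_D=625$, and thus
\[
m_C=\tfrac14, \qquad m'_C=\tfrac1{1458}, \qquad
m_D=\tfrac13, \qquad m'_D=\tfrac1{1125}.
\]
If $\pi$ interchanges $C$ and $D$, all four instances of Eq.\
\eqref{eq:criterion} hold with $\alpha_C=675/2$ and $\alpha_D=405$. So the two
algebras are isomorphic. On the other hand, Eq.\ \eqref{eq:rho} would force
$\rho_C=\alpha_C=\alpha_D=\rho_D$, whereas $\rho_C=729/2$ and $\rho_D=375$.
Every isomorphism therefore interchanges the two twin classes.

\section{Homomorphisms between the two algebras}
\label{sec:hom}

For a nonsingular graph that is neither regular nor biregular, the only
homomorphism between the two real algebras is zero \cite{CRR2}. It remains to
see whether this stronger statement extends to singular graphs. The answer
depends on the field.

\begin{lem}
\label{lem:kernel}
For any network, a homomorphism $f\maps\A_w\to\A_{w'}$ is either injective or
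sends every product to zero.
\end{lem}

\begin{proof}
Suppose $f(x)=0$ and $x_i\ne0$. The kernel of $f$ is an ideal, so it contains
$xe_i/x_i=e_i^2$. The support of $e_i^2$ contains each vertex $j$ adjacent to
$i$, so by the same argument the kernel contains $e_j^2$. By connectedness it
contains the square of every basis vector, and hence every product.
\end{proof}

\begin{thm}
\label{thm:hom}
Let $G$ be a network, and consider homomorphisms from $\A(G)$ to $\RW(G)$, or
from $\RW(G)$ to $\A(G)$.
\begin{enumerate}
\item If $\K=\R$, every nonzero homomorphism is injective, and is thus an
isomorphism when $G$ is finite.
\item If $\K=\R$ and $G$ is a finite graph, or more generally a finite network
in which twins have equal degrees, a nonzero homomorphism exists if and only if
$G$ is regular or biregular.
\item If $\K=\CC$ and $G$ is finite, a homomorphism that is neither zero nor
invertible exists if and only if the matrix $c$ is singular.
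\end{enumerate}
\end{thm}

\begin{proof}
Write the source as $\A_w$ and the target as $\A_{w'}$.

(1) The coefficients of $y^2\in\A_{w'}$ sum to $\sum_iw'_id_iy_i^2$. Over the
reals, then, $y^2=0$ implies $y=0$. If $f$ is not injective, Lemma
\ref{lem:kernel} gives $f(x)^2=f(x^2)=0$ for all $x$, so $f=0$. When $G$ is
finite the two algebras have the same finite dimension, so an injective
homomorphism is invertible.

(2) This follows from (1) and Thm.\ \ref{thm:networks}.

(3) The products in $\A_w$ span the row space of $c$. If $c$ is invertible this
is the whole algebra, so by Lemma \ref{lem:kernel} every homomorphism is zero
or invertible. If $c$ is singular, choose a nonzero vector $z$ with $cz=0$.
Since $c$ is symmetric, the functional $\varphi(x)=\sum_iz_ix_i$ vanishes on
all products in $\A_w$. Choose complex numbers $y_i$ with $w'_iy_i^2=z_i$. Then
$y=\sum_iy_ie_i$ is nonzero, and $y^2=\sum_{i,j}z_ic_{ij}e_j=0$ in $\A_{w'}$.
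The map $f(x)=\varphi(x)\,y$ therefore satisfies $f(xx')=0=f(x)f(x')$. It is a
homomorphism of rank one between algebras of dimension at least two.
\end{proof}

For the graph in Section \ref{sec:intro}, there is thus no nonzero homomorphism
between the two real algebras. Between the complex algebras, however, we have
the homomorphism
\[   x\mapsto(x_2-x_3)\big(e_2+\sqrt{-1}\,e_3\big). \]

Thm.\ \ref{thm:graphs} holds for infinite graphs, but part (2) of Thm.\
\ref{thm:hom} uses finiteness to pass from injective maps to invertible ones.
We do not know whether this can be avoided.

\begin{que}
Let $G$ be an infinite graph, and suppose one of the real algebras $\A(G)$ and
$\RW(G)$ embeds in the other. Must $G$ be regular or biregular?
\end{que}

\begin{thebibliography}{99}

\bibitem{BCS} N.\ Boudi, Y.\ Cabrera Casado and M.\ Siles Molina, Natural
families in evolution algebras, \textsl{Publ.\ Mat.} \textbf{66} (2022),
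159--181.

\bibitem{CRR1} P.\ Cadavid, M.\ L.\ Rodi\~no Montoya and P.\ M.\ Rodr\'iguez,
The connection between evolution algebras, random walks and graphs,
\textsl{J.\ Algebra Appl.} \textbf{19} (2020), 2050023.

\bibitem{CRR3} P.\ Cadavid, M.\ L.\ Rodi\~no Montoya and P.\ M.\ Rodr\'iguez,
Characterization theorems for the spaces of derivations of evolution algebras
associated to graphs, \textsl{Linear Multilinear Algebra} \textbf{68} (2020),
1340--1354.

\bibitem{CRR2} P.\ Cadavid, M.\ L.\ Rodi\~no Montoya and P.\ M.\ Rodr\'iguez,
On the isomorphisms between evolution algebras of graphs and random walks,
\textsl{Linear Multilinear Algebra} \textbf{69} (2021), 1858--1877.

\bibitem{EL} A.\ Elduque and A.\ Labra, Evolution algebras and graphs,
\textsl{J.\ Algebra Appl.} \textbf{14} (2015), 1550103.

\bibitem{KMV} I.\ Kaygorodov, C.\ Mart\'in Gonz\'alez and A.\ Viruel, Evolution
algebras: a survey of results and a list of open problems, 2026. Available as
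arXiv:2610.22248.

\bibitem{KS} J.\ G.\ Kemeny and J.\ L.\ Snell, \textsl{Finite Markov Chains},
Van Nostrand, Princeton, 1960.

\bibitem{MO} A.\ W.\ Marshall and I.\ Olkin, Scaling of matrices to achieve
specified row and column sums, \textsl{Numer.\ Math.} \textbf{12} (1968),
83--90.

\bibitem{Tian} J.\ P.\ Tian, \textsl{Evolution Algebras and their
Applications}, Lecture Notes in Mathematics \textbf{1921}, Springer, Berlin,
2008.

\bibitem{TV} J.\ P.\ Tian and P.\ Vojt\v{e}chovsk\'y, Mathematical concepts of
evolution algebras in non-Mendelian genetics, \textsl{Quasigroups Related
Systems} \textbf{14} (2006), 111--122.

\end{thebibliography}

\end{document}
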